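\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MinA}{\operatorname{MinA}}
\newcommand{\Scal}{\operatorname{Scalar}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title[A Short Proof for an Extreme Limit]{A Short Proof for an Extreme Limit
with Nonnegative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
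Gromov conjectured that nonnegative scalar curvature survives, in some form,
under weak limits. To test a precise version of this conjecture, Sormani, Tian
and Wang built warped products on $\Sph^2\times\Sph^1$ that satisfy its
hypotheses while two fibres become infinitely long. They showed that the
metrics converge in $W^{1,p}$ for $p<2$, that the limit has nonnegative
distributional scalar curvature, and that the total scalar curvatures converge.
We give a short, self-contained proof of their theorem. The hardest hypothesis
to verify is a uniform lower bound on the areas of closed minimal surfaces. We
obtain the explicit bound $\pi/2$ by applying the divergence theorem twice,
with no estimate on curvature or injectivity radius.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on sectional or Ricci curvature come with compactness theorems and
with synthetic curvature conditions on the limit spaces. Gromov
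\cite{Gromov-Dirac,Gromov-Plateau} proposed that there should be such a theory
for scalar curvature. The following formulation comes from a workshop at the
IAS \cite{Sormani}. In it, $\MinA(M)$ is the infimum of the areas of the closed
minimal surfaces in $M$.

\begin{conj}\label{conj}
Suppose that closed oriented Riemannian three-manifolds $M_j$ satisfy
\begin{gather*}
\Scal_j\ge0,\qquad \vol(M_j)\le V,\qquad \diam(M_j)\le D,\\
\MinA(M_j)\ge A_0>0.
\end{gather*}
Then some subsequence has a volume preserving intrinsic flat limit. This limit
is a connected, geodesic, rectifiable three dimensional space, with Euclidean
tangent cones almost everywhere and with nonnegative scalar curvature in a
generalized sense.
\end{conj}

The bound on $\MinA$ rules out the thin tunnels in the examples of
Basilio--Dodziuk--Sormani \cite{BDS}. Park--Tian--Wang \cite{PTW} treated the
rotationally symmetric case. Sormani--Tian--Wang \cite{STW} then showed that the
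hypotheses allow the metric tensors to blow up along two circles. We reprove
their result, which we collect in one statement.

\begin{thm}[Sormani--Tian--Wang, with an explicit $A_0$]\label{thm-main}
Fix $\beta\ge2$ and positive numbers $a_j$ decreasing to $0$, and put
$a_\infty=0$. On $M=\Sph^2\times\Sph^1$ define, for $j\le\infty$,
\begin{equation}\label{eq-metric}
g_j=g_{\Sph^2}+f_j^2\,d\varphi^2,\qquad
f_j=\beta+\ln\frac{1+a_j}{\sin^2r+a_j},
\end{equation}
where $r$ is the distance from the north pole and
$\varphi\in\mathbb R/2\pi\mathbb Z$. Let $S$ be the union of the fibres over
the two poles.
\begin{enumerate}
\item For finite $j$, the manifolds $M_j=(M,g_j)$ are smooth and satisfy
\begin{gather*}
\Scal_j\ge0,\qquad \vol(M_j)\le4\pi^3\beta,\qquad
\diam(M_j)\le(2+\beta)\pi,\\
\MinA(M_j)\ge\pi/2.
\end{gather*}
The lengths of both fibres in $S$ tend to infinity.
\item The metrics $g_j$ converge to $g_\infty$ smoothly on compact subsets of
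$M\setminus S$, and in $W^{1,p}(M)$ for $1\le p<2$. The limit is not in
$W^{1,2}(M)$.
\item The limit has nonnegative distributional scalar curvature in the sense of
Lee--LeFloch. Its total distributional scalar curvature is the limit of the
total scalar curvatures of the $M_j$.
\end{enumerate}
\end{thm}

The example has since been developed in several directions. Tian--Wang
\cite{TW} proved a compactness theorem for general warped circles over the round
sphere. Tian \cite{Tian} constructed limits with infinitely many singular
fibres, without a bound on $\MinA$. Sormani--Tian--Yeung \cite{STY} proved that
the sequence \eqref{eq-metric} converges in the Gromov--Hausdorff and intrinsic
flat senses. These papers refer back to \cite{STW} for the properties of the
example. Our proof uses no result from any of the four.

In Section~\ref{Sect-seq} we record the properties of $f_j$ on which everything
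depends [Lemma~\ref{lem-f}], and read off the bounds on scalar curvature, volume
and diameter. In Section~\ref{Sect-conv} we prove part (2) with a single
dominating function.

In Section~\ref{Sect-curv} we prove part (3). The Lee--LeFloch integrand is
linear in the warping function [Lemma~\ref{lem-linear}], so positivity and
convergence of the total curvature follow together from one passage to the
limit. The cancellation behind this linearity was found in \cite{STW} by a long
computation in coordinates, which we avoid. Using the approximating metrics to
prove positivity is in the spirit of \cite[Theorem 1.8]{TW}.

In Section~\ref{Sect-MinA} we prove the bound on $\MinA$, which is the main
simplification. The proof in \cite{STW} first uses mean convex barriers to show
that a minimal surface meets the equatorial torus. It then replaces the $g_j$ by
auxiliary metrics with uniformly bounded curvature and injectivity radius, and
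reaches a contradiction from the Riemannian monotonicity formula \cite{CM}. No
value of $A_0$ results. We keep the idea of working at a point of the equatorial
torus, but we find that point, and then bound the area, by integrating two
explicit divergences. Integrating a vector field with a pole is the classical
mechanism behind monotonicity formulas, and Brendle \cite{Brendle} and
Freidin--McGrath \cite{FM} used such fields to prove sharp area bounds in balls.
What is new here is that the squared chordal distance of the \emph{unwarped}
product already gives a suitable field, for every $j$
[Lemma~\ref{lem-rho}].

\section{The Sequence of Warped Products}\label{Sect-seq}

Here we prove part (1) of Theorem~\ref{thm-main}, apart from the bound on
$\MinA$.

We regard $\Sph^2$ as the unit sphere in $\mathbb R^3$ with coordinates
$(x,y,z)$, where $z=\cos r$, and we write $s=\sin r$. The symbols $\nabla$,
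$\Delta$, $\dv$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the product
metric $g_0=g_{\Sph^2}+d\varphi^2$. The volume measure of $g_j$ is
$d\mu_j=f_j\,d\mu_0$. Recall that
\[
\nabla^2z=-z\,g_{\Sph^2},\qquad |\nabla z|^2=1-z^2=s^2,\qquad
\langle\nabla x,\nabla z\rangle=-xz,
\]
and that the first two formulas have analogues for $x$.

For a metric $g=g_{\Sph^2}+f^2d\varphi^2$, with $f>0$ a smooth function on
$\Sph^2$, let $\Gamma$ be the Levi-Civita connection of $g$ minus that of $g_0$.
The standard warped product formulas \cite[Chapter 9, Section J]{Besse} say
that, for $Y$ and $Z$ tangent to $\Sph^2$,
\begin{equation}\label{eq-Gamma}
\Gamma(Y,Z)=0,\qquad
\Gamma(Y,\partial_\varphi)=Y(\ln f)\,\partial_\varphi,\qquad
\Gamma(\partial_\varphi,\partial_\varphi)=-f\nabla f,
\end{equation}
and that
\begin{equation}\label{eq-scal}
\Scal_g=2-2\Delta f/f.
\end{equation}

\begin{lem}[The Warping Functions]\label{lem-f}
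Let $j$ be finite, and write $f=f_j$, $a=a_j$ and $c=\sqrt{1+a}$. Then $f$ is
smooth on $\Sph^2$, and
\begin{gather}
\beta\le f\le f_\infty\le\beta/s,\label{eq-f0}\\
\nabla\ln f=\lambda z\nabla z,\quad\text{where }\lambda>0\text{ and }
\lambda s^2<1,\label{eq-f1}\\
\Delta f=2-\frac{a}{(c-z)^2}-\frac{a}{(c+z)^2}.\label{eq-f2}
\end{gather}
\end{lem}

\begin{proof}
We have $f=\beta+\ln c^2-\ln(c-z)-\ln(c+z)$, which is smooth because $c>1$. The
inequalities \eqref{eq-f0} follow from $1\le(1+a)/(s^2+a)\le s^{-2}$ and
$2\ln(1/s)\le\beta(1/s-1)$. Differentiating gives
\begin{equation}\label{eq-grad}
\nabla f=\frac{2z\nabla z}{s^2+a},
\end{equation}
so \eqref{eq-f1} holds with $\lambda=2/(f(s^2+a))$, since $f\ge2$. Finally,
\[
-\Delta\ln(c-z)=\frac{-2z}{c-z}+\frac{1-z^2}{(c-z)^2}=1-\frac{a}{(c-z)^2}.
\]
Adding the same identity with $-z$ in place of $z$ gives \eqref{eq-f2}.
\end{proof}

\begin{prop}[Scalar Curvature, Volume and Diameter]\label{prop-bounds}
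We have $\Scal_j\ge0$, $\vol(M_j)\le4\pi^3\beta$ and
$\diam(M_j)\le(2+\beta)\pi$. The lengths of the fibres in $S$ tend to infinity.
\end{prop}

\begin{proof}
Since $\Delta f_j\le2\le f_j$, formula \eqref{eq-scal} gives $\Scal_j\ge0$. By
\eqref{eq-f0},
\[
\vol(M_j)=4\pi^2\int_0^\pi f_j\sin r\,dr\le4\pi^3\beta.
\]
Every point lies within distance $\pi/2$ of the torus $\{z=0\}$. This torus is a
product of circles of lengths $2\pi$ and $2\pi\beta$, so
$\diam(M_j)\le\pi+(1+\beta)\pi$. Each fibre in $S$ has length
$2\pi(\beta+\ln(1+1/a_j))$, which tends to infinity.
\end{proof}

\section{Convergence to the Extreme Limit}\label{Sect-conv}

Here we prove part (2) of Theorem~\ref{thm-main}. Sobolev norms are taken with
respect to $g_0$.

\begin{prop}[Convergence]\label{prop-conv}
We have $f_j\to f_\infty$ and $g_j\to g_\infty$ smoothly on compact subsets of
$M\setminus S$, and in $W^{1,p}(M)$ for $1\le p<2$. Moreover,
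$g_\infty\notin W^{1,2}(M)$.
\end{prop}

\begin{proof}
The expression $\ln((1+a)/(s^2+a))$ is jointly smooth in $a\ge0$ and the point
of $M\setminus S$. This gives the smooth convergence.

We have $\nabla g_j=2f_j\,df_j\otimes d\varphi^2$, and $|\nabla f_j|\le2/s$ by
\eqref{eq-grad}. Together with \eqref{eq-f0}, this bounds each of $f_j$,
$|\nabla f_j|$, $|g_j|$ and $|\nabla g_j|$ by $C(\beta)f_\infty/s$. For $p<2$,
\[
\int_M(f_\infty/s)^p\,d\mu_0
=4\pi^2\int_0^\pi(\beta-2\ln\sin r)^p(\sin r)^{1-p}\,dr<\infty.
\]
By dominated convergence, $f_j$, $g_j$ and their first derivatives converge in
$L^p$ to their pointwise limits. Since $W^{1,p}$ is complete, $f_\infty$ and
$g_\infty$ belong to it and the convergence holds there. Finally,
$|\nabla g_\infty|=4f_\infty|\cot r|\ge8|\cot r|$ is not square integrable.
\end{proof}

\section{Distributional Scalar Curvature of the Limit}\label{Sect-curv}

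Here we prove part (3) of Theorem~\ref{thm-main}. We begin with the definition
from \cite[Section 2.1]{LL}. Given a metric $g$, with connection difference
$\Gamma$ relative to $g_0$, put
\begin{align*}
V^k&=g^{il}\Gamma^k_{il}-g^{ik}\Gamma^l_{li},\\
F&=g^{il}(\Ric_{g_0})_{il}-(\nabla_kg^{il})\Gamma^k_{il}
+(\nabla_kg^{ik})\Gamma^l_{li}
+g^{il}\big(\Gamma^k_{km}\Gamma^m_{il}-\Gamma^k_{lm}\Gamma^m_{ik}\big).
\end{align*}
The first term of $F$ is written as $\Scal_{g_0}$ in \cite{LL,STW}; for our
metrics both expressions equal $2$. These quantities are chosen so that,
wherever $g$ is smooth,
\begin{equation}\label{eq-VF}
\Scal_g=\dv V+F.
\end{equation}

\begin{defn}[Lee--LeFloch]\label{defn-LL}
For $u\in C^\infty(M)$, set
\begin{equation}\label{eq-LL}
\langle\Scal_g,u\rangle=\int_M\left(-\Big\langle V,\nabla\Big(u\,
\frac{d\mu_g}{d\mu_0}\Big)\Big\rangle+Fu\,\frac{d\mu_g}{d\mu_0}\right)d\mu_0.
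\end{equation}
The distributional scalar curvature is \emph{nonnegative} if this number is
nonnegative whenever $u\ge0$. The \emph{total distributional scalar curvature}
is $\langle\Scal_g,1\rangle$.
\end{defn}

Lee and LeFloch work with metrics in $L^\infty\cap W^{1,2}$. For $g_\infty$ we
read \eqref{eq-LL} exactly as in \cite{STW}: the whole integrand is formed on
$M\setminus S$, and its integrability is part of what must be proved.

\begin{thm}[Convergence of Scalar Curvature]\label{thm-scal}
For every $u\in C^\infty(M)$, the integrand in \eqref{eq-LL} for $g_\infty$ is
integrable, and
\[
\langle\Scal_{g_\infty},u\rangle=\lim_{j\to\infty}\int_M\Scal_j\,u\,d\mu_j.
\]
\end{thm}

Since $\Scal_j\ge0$, taking $u\ge0$ and then $u=1$ gives both assertions of part
(3). The theorem rests on the following lemma.

\begin{lem}[Linearity]\label{lem-linear}
Let $g=g_{\Sph^2}+f^2d\varphi^2$. Wherever $f$ is smooth and positive, the
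integrand in \eqref{eq-LL} equals $2\langle\nabla f,\nabla u\rangle+2fu$.
\end{lem}

\begin{proof}
By \eqref{eq-Gamma}, the two terms of $V$ each contribute $-\nabla\ln f$, so
$V=-2\nabla\ln f$. By \eqref{eq-VF} and \eqref{eq-scal},
\[
F=2-2\Delta f/f+2\Delta\ln f=2-2|\nabla f|^2/f^2.
\]
As $d\mu_g/d\mu_0=f$, the integrand is
\[
\frac2f\langle\nabla f,\nabla(uf)\rangle+2fu-\frac{2u|\nabla f|^2}{f}
=2\langle\nabla f,\nabla u\rangle+2fu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-scal}]
By \eqref{eq-scal} and an integration by parts,
\[
\int_M\Scal_j\,u\,d\mu_j
=\int_M\big(2\langle\nabla f_j,\nabla u\rangle+2f_ju\big)\,d\mu_0.
\]
Since $f_j\to f_\infty$ in $W^{1,1}$, the integrands on the right converge in
$L^1$. By Lemma~\ref{lem-linear}, their limit is the integrand for $g_\infty$.
\end{proof}

\begin{rmrk}[Curvature on the Singular Set]
The explicit formulas of \cite{STW} follow as well. Each function
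$a/(c\mp z)^2$ in \eqref{eq-f2} has integral $4\pi$ over $\Sph^2$, and as
$a\to0$ it tends to zero uniformly away from one pole. Since
$\Scal_j\,d\mu_j=2(f_j-\Delta f_j)\,d\mu_0$, Theorem~\ref{thm-scal} gives
\[
\langle\Scal_{g_\infty},u\rangle
=\int_M2(f_\infty-2)u\,d\mu_0+8\pi\int_Su\,d\varphi.
\]
Thus $S$ carries scalar curvature $32\pi^2$. By Lemma~\ref{lem-linear}, the
total is
\[
2\vol(M,g_\infty)=8\pi^2\int_{-1}^1\big(\beta-\ln(1-z^2)\big)\,dz
=16\pi^2(\beta+2-2\ln2).
\]
In contrast, the Ricci curvature of $g_\infty$ has no lower bound, because
$\Ric(\partial_r,\partial_r)=1-f_\infty''/f_\infty=1-2/(s^2f_\infty)$ tends to
$-\infty$ at $S$.
\end{rmrk}

\section{Proving an Explicit Lower Bound on MinA}\label{Sect-MinA}

The following theorem completes the proof of Theorem~\ref{thm-main}.

\begin{thm}[Explicit Bound for MinA]\label{thm-MinA}
Every closed immersed minimal surface $\Sigma$ in $M_j$ has
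$\area(\Sigma)\ge\pi/2$.
\end{thm}

In Subsection~\ref{subsect-Lap} we compute the Laplacians on $\Sigma$ of two
functions, and in Subsection~\ref{subsect-pf} we deduce the theorem. We fix $j$,
drop it from the notation, and assume without loss of generality that $\Sigma$
is connected. It need not be orientable.

\subsection{Two Functions on a Minimal Surface}\label{subsect-Lap}

Because $\Sigma$ is minimal, the Laplacian $\Delta_\Sigma h$ of a function $h$
on $M$ is the trace of $\Hess_gh=\nabla^2h-dh\circ\Gamma$ over $T\Sigma$. By
\eqref{eq-Gamma},
\begin{align*}
\Hess_g\ell&=-\ell\,g_{\Sph^2}
+\langle\nabla\ln f,\nabla\ell\rangle\,f^2d\varphi^2
\qquad(\ell=x\text{ or }z),\\
\Hess_g\varphi&=-d\ln f\otimes d\varphi-d\varphi\otimes d\ln f.
\end{align*}
Let $\nu$ be a local unit normal, and let $t\in[0,1]$ be the squared length of
its component tangent to $\Sph^2$. The traces of $f^2d\varphi^2$ and
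$g_{\Sph^2}$ over $T\Sigma$ are then $t$ and $2-t$. So \eqref{eq-f1} gives
\begin{equation}\label{eq-xz}
\Delta_\Sigma z=-(2-t-t\lambda s^2)\,z,\qquad
\Delta_\Sigma x=-(2-t+t\lambda z^2)\,x.
\end{equation}
For the locally defined function $\psi=\beta\varphi$, we obtain from
\eqref{eq-f0} and \eqref{eq-f1} that
\begin{equation}\label{eq-psi}
|\nabla^\Sigma\psi|^2=\frac{t\beta^2}{f^2}\ge ts^2,\qquad
|\Delta_\Sigma\psi|=2|\nu(\ln f)\,\nu(\psi)|\le|\nabla\ln f|\le\frac{|z|}{s}.
\end{equation}
Here we used that $\Hess_g\psi$ is trace free, and that
$2\sqrt{t(1-t)}\le1$.

\begin{lem}[Meeting the Equator]\label{lem-eq}
The function $z$ vanishes somewhere on $\Sigma$.
\end{lem}

\begin{proof}
By \eqref{eq-xz}, $\Delta_\Sigma z=-qz$ with $q\ge1-\lambda s^2>0$. Hence
$\int_\Sigma qz=0$, and $\Sigma$ is connected.
\end{proof}

Rotations about the $z$-axis and rotations of $\Sph^1$ are isometries, so we may
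assume that $\Sigma$ passes through $p=((1,0,0),0)$. Taking
$\varphi\in(-\pi,\pi]$, define
\[
\rho=2(1-x)+\psi^2=(x-1)^2+y^2+z^2+\psi^2.
\]
This function is continuous on $M$, is smooth near $\{\rho\le1\}$, and vanishes
only at $p$.

\begin{lem}[The Chordal Distance]\label{lem-rho}
At the points of $\Sigma$ where $\rho<1$,
\[
|\nabla^\Sigma\rho|^2\le4\rho\qquad\text{and}\qquad
\Delta_\Sigma\rho\ge4(1-\rho).
\]
\end{lem}

\begin{proof}
Note that $z^2\le1-x^2\le2(1-x)$. Since $f\ge\beta$,
\[
|\nabla^\Sigma\rho|^2\le4(1-x^2)+4\psi^2\beta^2/f^2\le4\rho.
\]
Where $\rho<1$ we have $s\ge x>1/2$. So \eqref{eq-xz} and \eqref{eq-psi} give
\begin{align*}
\tfrac12\Delta_\Sigma\rho
&=-\Delta_\Sigma x+|\nabla^\Sigma\psi|^2+\psi\,\Delta_\Sigma\psi\\
&\ge(2-t)x+tx^2-2|\psi z|\\
&\ge x+x^2-2|\psi z|.
\end{align*}
Now $x+x^2\ge2-3(1-x)$, and $2|\psi z|\le z^2/2+2\psi^2\le(1-x)+2\psi^2$.
Therefore $\frac12\Delta_\Sigma\rho\ge2-4(1-x)-2\psi^2=2-2\rho$.
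\end{proof}

\subsection{Proof of Theorem~\ref{thm-MinA}}\label{subsect-pf}

Let $p_1,\dots,p_N$ be the points of $\Sigma$ that map to $p$, so that $N\ge1$.
Away from these points, define a locally Lipschitz vector field on $\Sigma$ by
\[
X=\Big(\frac1\rho-1\Big)\nabla^\Sigma\rho\quad\text{where }\rho<1,
\qquad X=0\quad\text{elsewhere}.
\]
Where $0<\rho<1$, Lemma~\ref{lem-rho} gives
\[
\dv_\Sigma X=\frac{1-\rho}{\rho}\,\Delta_\Sigma\rho
-\frac{|\nabla^\Sigma\rho|^2}{\rho^2}
\ge\frac{4(1-\rho)^2-4}{\rho}\ge-8.
\]
Thus $\dv_\Sigma X\ge-8$ almost everywhere on $\Sigma$.

Since $f(p)=\beta$, we have $d\rho=0$ and $\Hess_g\rho=2g$ at $p$. In normal
coordinates $v$ on $\Sigma$ centred at $p_i$, it follows that
$\rho=|v|^2+O(|v|^3)$ and $X=2v/|v|^2+O(1)$. So the outward flux of $X$ through
the circle $|v|=\varepsilon$ tends to $4\pi$ as $\varepsilon\to0$. Let
$\Sigma_\varepsilon$ be $\Sigma$ with the $N$ disks $|v|<\varepsilon$ removed.
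The divergence theorem gives
\[
4\pi N=-\lim_{\varepsilon\to0}\int_{\Sigma_\varepsilon}\dv_\Sigma X
\le8\area(\Sigma).
\]
Hence $\area(\Sigma)\ge\pi/2$.\qed

\subsection{Closing Remarks}

\begin{rmrk}
This section used only that $f$ is a smooth function of $z$ satisfying
\eqref{eq-f1} and $\beta\le f\le\beta/s$. No second derivative of $f$ was
estimated. Theorem~\ref{thm-MinA} therefore holds for all such warping
functions, including families whose curvature is unbounded at the equator.
\end{rmrk}

\begin{rmrk}
The spheres $\{\varphi=\text{constant}\}$ are totally geodesic and have area
$4\pi$, so $\pi/2\le\MinA(M_j)\le4\pi$. Sormani, Tian and Wang conjecture that
the upper bound is the true value. That conjecture is not part of their theorem,
and we do not settle it here.
\end{rmrk}

\end{document}
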